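\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=cyan]{hyperref}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introquestion}[intro]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\newcounter{proofstep}
\newcommand{\proofstep}[1]{%
  \par\addvspace{\medskipamount}\noindent
  \stepcounter{proofstep}\textit{\Roman{proofstep}. #1.}\enspace\ignorespaces}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
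\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Resolutions with one long step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02 (Primary), 13D22, 13A35, 14F06}

\begin{document}

\begin{abstract}
A pure graded free resolution has \emph{one long step} if its degrees
rise by equal amounts, except at one differential where they may rise
by more. We prove the Buchsbaum--Eisenbud--Horrocks rank conjecture for
Cohen--Macaulay modules with a finite resolution of this kind. The ring
may be any standard graded algebra, and there is no restriction on the
codimension, the regularity, or the characteristic. More precisely, we
show that the complexes of the Eagon--Northcott family are the smallest
resolutions with their degrees.

Purity can be dropped when the step is long enough. The conjecture holds
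in codimension $c$ if the degrees on each side of one differential
occupy at most $4^{-c}$ of the whole range. Both results come from
comparing the tensor square of the syzygy bundle at the long step with
its second Adams operation. In characteristic other than two, this
comparison gives quadratic inequalities for the Betti table of every
Cohen--Macaulay module of finite projective dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $i$th differential of the Koszul complex on a regular sequence of
length $c$ has rank $\binom{c-1}{i-1}$. Buchsbaum and Eisenbud \cite{BE}
and Horrocks \cite[Problem~24]{Har} predicted that no finite free
resolution of a module $M$ of codimension $c$ is smaller. Writing
$r_i(M)$ for the rank of the $i$th syzygy, the prediction is
\begin{equation}\label{eq:BEH}
    r_i(M)\geq\binom{c-1}{i-1}\qquad\text{for }1\leq i\leq c.
\end{equation}
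It implies $\beta_i(M)=r_i(M)+r_{i+1}(M)\geq\binom ci$. Like the
conjectures of Peskine and Szpiro, it asks that a finite free
resolution behave as a Koszul complex does. The intersection-theoretic
predictions of this kind have recently failed. Ma \cite{Ma} disproved
the dimension inequality, and KC \cite{K} disproved the dimension
inequality, positivity, and vanishing for two modules of finite
projective dimension. Their examples leave \eqref{eq:BEH} open.

The general lower bounds for $r_i(M)$ are linear in $c$ and go back to
Evans and Griffith \cite{EG}. Binomial bounds are known for $c\leq4$,
for multigraded modules \cite{Cha,San}, for ideals in the linkage class
of a complete intersection \cite{HU}, for modules killed by the square
of the maximal ideal \cite{Chang}, and for graded modules of small
regularity \cite{Erm2}. See \cite{BHW} for recent work in small
codimension. Walker \cite{W} proved the total rank inequality
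$\sum_i\beta_i(M)\geq2^c$, and VandeBogert and Walker \cite{VW} treated
characteristic two.

Consider what the total rank inequality says when the degrees in a
graded resolution jump at one differential. As the jump grows, the
Boij--S\"oderberg inequalities \cite{ES} force the Betti numbers to
grow with it, so the total rank is large. The rank of the differential
at the jump need not grow at all. This is the one rank that can violate
\eqref{eq:BEH}, and the total rank does not detect it. We show that it
satisfies the conjectured bound.

Throughout, $R$ is a standard graded algebra over a field $k$, and $M$
is a nonzero finitely generated graded Cohen--Macaulay $R$-module of
finite projective dimension $c\geq2$. We write $F$ for its minimal free
resolution, with $F_i=\bigoplus_aR(-a)^{\beta_{i,a}}$. We fix an index
$0\leq p\leq c-1$ and put
\[
    n=c-1,\qquad q=n-p.
\]
We do not prove \eqref{eq:BEH} for all such modules. We prove it for
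the two classes in Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{The smallest resolutions with one long step}

Suppose that each $F_i$ is generated in a single degree $d_i$. We say
that $F$ has \emph{one long step} if, after a shift,
\begin{equation}\label{eq:degrees}
    (d_0,\ldots,d_c)
    =\tau\cdot(0,1,\ldots,p,\ \rho+p+1,\ldots,\rho+c)
\end{equation}
for an integer $\tau\geq1$ and a rational number $\rho\geq0$. Binomial
coefficients below are polynomials in their upper argument, and $e(-)$
denotes multiplicity.

\begin{introthm}\label{thm:A}
Suppose that the resolution of $M$ has the degrees \eqref{eq:degrees}.
Then $M$ satisfies \eqref{eq:BEH}. Moreover,
\begin{align*}
    \beta_i(M)&\geq\binom{\rho+c}{i}\binom{\rho+p-i}{p-i}
       &&\text{for }0\leq i\leq p,\\
    \beta_{c-i}(M)&\geq\binom{\rho+c}{i}\binom{\rho+q-i}{q-i}
       &&\text{for }0\leq i\leq q,
\end{align*}
and $e(M)\geq\tau^c\binom{\rho+c}{c}e(R)$. If $\rho$ is an integer,
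there is a module over a polynomial ring that attains these bounds and
has $r_{p+1}(M)=\binom{c-1}{p}$.
\end{introthm}

The extremal modules are resolved by the complexes of the
Eagon--Northcott family. For $p=1$ and $p=c-2$, the bound on
$r_{p+1}$ follows from the classical bound on the height of an ideal of
maximal minors. The cases $2\leq p\leq c-3$ are the ones that need a
new argument.

The theorem identifies the first Betti table on each of the
corresponding rays of the Boij--S\"oderberg cone. Erman \cite{Erm1}
showed that integral points on such rays need not be Betti tables.
Corollary~\ref{cor:holes} gives rays on which the first
$\binom{c-1}{p}-1$ integral points are missing.

\subsection{Resolutions with two bands}

Now allow each $F_i$ to have generators in many degrees. Shift $M$ so
that the smallest degree of a generator of $F$ is zero, and let $D$ be
the largest.

\begin{introthm}\label{thm:B}
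Let $0\leq\eps<1/2$. Suppose that $F_0,\ldots,F_p$ are generated in
degrees at most $\eps D$, and that $F_{p+1},\ldots,F_c$ are generated
in degrees at least $(1-\eps)D$. Then
\[
    r_i(M)\geq\binom{c-1}{i-1}\cdot
    \frac{(1-2\eps)^{2c-1}}{1+3\eps\binom{c-1}{p}}
    \qquad\text{for }1\leq i\leq c.
\]
If $\eps\leq4^{-c}$, then $M$ satisfies \eqref{eq:BEH}.
\end{introthm}

The bound does not involve the ring, the Betti numbers, or the
arrangement of the degrees inside the two bands.

\subsection{Quadratic inequalities for Betti tables}

The Boij--S\"oderberg inequalities are linear and homogeneous, so they
cannot bound the size of a Betti table from below.
Theorem~\ref{thm:A} is a case of the following inequality, whose two
sides have degrees one and two.

\begin{introthm}\label{thm:C}
Suppose that the characteristic of $k$ is not two. For every real
polynomial $u$ of degree $c-1$ with only real roots,
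\begin{equation}\label{eq:quadratic}
    \Bigl|\sum_{i\leq p}\sum_a(-1)^i\beta_{i,a}\,u(2a)\Bigr|
    \ \leq\ \sum_{i\leq p<j}\ \sum_{a,b}
    \beta_{i,a}\,\beta_{j,b}\,|u(a+b)|.
\end{equation}
\end{introthm}

The comparison of a tensor square with the second Adams operation is
Walker's idea \cite{W}, and the use of Frobenius in characteristic two
follows \cite{VW}. We apply it to the syzygy bundle at the long step
instead of the whole resolution. We resolve one factor of the square to
the left and the other to the right, so that only the mixed degrees
$a+b$ occur. We then twist by a bundle whose cohomology vanishes in
those degrees. The twisting bundles are those of Eisenbud and Schreyer
\cite{ES}. Their use with Frobenius over a singular ring is due to Ma
\cite{MaLU} and to Iyengar, Ma, and Walker \cite{IMW}.

For $p$ near $c/2$, Theorem~\ref{thm:B} gives an exponential bound only
when $\eps$ is exponentially small. We ask whether this is necessary.

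\begin{introquestion}
Are there constants $\eps>0$ and $\gamma>1$ such that the hypotheses of
Theorem~\ref{thm:B}, with $p=\lfloor c/2\rfloor$, imply
$r_{p+1}(M)\geq\gamma^c$ for all large $c$?
\end{introquestion}

\section{The square of a syzygy bundle}\label{sec:square}

The three theorems depend only on the Betti table of $M$ and on
$e(R)$, so we begin with some reductions. By the New Intersection
Theorem, $R$ is Cohen--Macaulay; see \cite[Section~9.6]{BH}. Extend $k$
to an infinite field and factor out a maximal sequence of linear forms
regular on both $R$ and $M$. Then $M$ has finite length, and $R$ is a
finite free module over a polynomial ring on $c$ linear forms.

If $k$ has characteristic zero, these data and $F$ are defined over a
finitely generated $\mathbb Z[1/2]$-subalgebra of $k$. By generic
freeness, a general closed fiber has the same properties and the same
Betti table. We may therefore work in the following setting, with
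characteristic two occurring only if it did at the start.

\begin{setup}\label{setup}
The field $k$ has positive characteristic, $M$ has finite length, and
\[
    S=k[x_0,\ldots,x_n]\subseteq R,\qquad
    R\cong\bigoplus_{l=1}^{\delta}S(-c_l),\qquad\delta=e(R).
\]
Put $X=\Proj R$, and let $\pi\colon X\to\PP^n$ be the induced finite
flat map. The sheaves $\cF_i$ associated to the $F_i$ form an exact
complex on $X$. The image $E$ of $\cF_{p+1}\to\cF_p$ is a vector bundle
of rank $r=r_{p+1}(M)$, with exact sequences
\begin{gather}
    0\longrightarrow\cF_c\longrightarrow\cdots\longrightarrow
    \cF_{p+1}\longrightarrow E\longrightarrow0,\label{eq:left}\\
    0\longrightarrow E\longrightarrow\cF_p\longrightarrow\cdots
    \longrightarrow\cF_0\longrightarrow0.\label{eq:right}
\end{gather}
The first is a resolution of length $q$, and the second is a
coresolution of length $p$.
\end{setup}

Write $h(\cG)=\sum_jh^j(X,\cG)$ for total cohomology. The letter $N$
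always denotes a power of the characteristic, and $\cG^{(N)}$ denotes
the pullback of a bundle $\cG$ along the corresponding power of the
absolute Frobenius. This operation is exact on vector bundles and sends
$\cO(-a)$ to $\cO(-Na)$.

\subsection{The second Adams operation}

For a vector bundle $V$, set
$\psi^2V=[\Sym^2V]-[\bigwedge^2V]$ in $K_0(X)$. The standard filtrations
of $\Sym^2$ and $\bigwedge^2$ show that $\psi^2$ is additive on short
exact sequences. Hence \eqref{eq:right} gives
\begin{equation}\label{eq:adams}
    \psi^2E^{(N)}=\sum_{i\leq p}\sum_a(-1)^{p-i}\beta_{i,a}[\cO(-2Na)].
\end{equation}

\begin{lemma}\label{lem:square}
Let $V$ and $\cU$ be vector bundles on $X$. Put $\eta=0$ if the
characteristic is odd, and $\eta=\sum_{j\neq p}h^j(V^{(2)}\otimes\cU)$
if it is two. Then
\[
    |\chi(\psi^2V\otimes\cU)|\leq h(V\otimes V\otimes\cU)+2\eta.
\]
\end{lemma}

\begin{proof}
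In odd characteristic, $V\otimes V=\Sym^2V\oplus\bigwedge^2V$ and the
assertion is clear. In characteristic two there are exact sequences
\begin{gather*}
    0\longrightarrow{\textstyle\bigwedge^2}V\longrightarrow V\otimes V
    \longrightarrow\Sym^2V\longrightarrow0,\\
    0\longrightarrow V^{(2)}\longrightarrow\Sym^2V
    \longrightarrow{\textstyle\bigwedge^2}V\longrightarrow0.
\end{gather*}
In particular $\psi^2V=[V^{(2)}]$. Let $t_j,s_j,l_j,f_j$ be the
dimensions of the $j$th cohomology of $V\otimes V$, $\Sym^2V$,
$\bigwedge^2V$, and $V^{(2)}$, each tensored with $\cU$. The long exact
sequences give
\begin{align*}
    s_j&\leq t_j+l_{j+1}\leq t_j+s_{j+1}+f_{j+2},\\
    l_j&\leq t_j+s_{j-1}\leq t_j+l_{j-1}+f_{j-1},
\end{align*}
and $f_p\leq s_p+l_{p-1}$. Iterate the first line upward from $j=p$ and
the second downward from $j=p-1$. This gives
$f_p\leq\sum_jt_j+\eta$. Since
$|\chi(V^{(2)}\otimes\cU)|\leq f_p+\eta$, the lemma follows.
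\end{proof}

\subsection{Twisting bundles with prescribed roots}

Fix real numbers $z_1,\ldots,z_n$, and set
\[
    u(x)=\prod_{k=1}^n(z_k-x),\qquad
    \iota(x)=\#\{k\mid z_k<x\}.
\]

\begin{lemma}\label{lem:twist}
There are vector bundles $\cU_N$ on $X$ such that, for each integer $a$,
\[
    \lim_{N\to\infty}\frac{h^j(\cU_N(-Na))}{\delta N^n}=
    \begin{cases}|u(a)|&\text{if }j=\iota(a),\\0&\text{otherwise.}\end{cases}
\]
In particular, $\chi(\cU_N(-Na))/\delta N^n$ tends to $u(a)$.
\end{lemma}

\begin{proof}
Multiplication of linear binary forms defines a finite flat map
$\sigma\colon(\PP^1)^n\to\PP^n$ with $\sigma^*\cO(1)=\cO(1,\ldots,1)$.
Set
\[
    \cU_N=\pi^*\sigma_*\cO\bigl(\lfloor Nz_1\rfloor,\ldots,
    \lfloor Nz_n\rfloor\bigr).
\]
Since $\pi_*\cO_X=\bigoplus_l\cO(-c_l)$, the projection formula
identifies the cohomology of $\cU_N(-Na)$ with that of a sum of $\delta$
line bundles on $(\PP^1)^n$. Each has degree $N(z_k-a)+O(1)$ on the
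$k$th factor. The K\"unneth formula gives the assertion.
\end{proof}

The following statement contains Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:quadratic}
Inequality \eqref{eq:quadratic} holds in odd characteristic. It holds
in characteristic two provided that
\begin{equation}\label{eq:char2}
\begin{aligned}
    \iota(2a)&\leq i&&\text{whenever }i\leq p\text{ and }\beta_{i,a}\neq0,\\
    \iota(2b)&\geq j-1&&\text{whenever }j>p\text{ and }\beta_{j,b}\neq0.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:square} to $V=E^{(N)}$ and $\cU=\cU_N$, and divide
by $\delta N^n$. By \eqref{eq:adams} and Lemma~\ref{lem:twist}, the
left-hand side tends to the left-hand side of \eqref{eq:quadratic}.
Total cohomology is subadditive in exact sequences. Using
\eqref{eq:left} on one factor of $V\otimes V$ and \eqref{eq:right} on
the other, we get
\[
    h(V\otimes V\otimes\cU_N)\leq\sum_{i\leq p<j}\ \sum_{a,b}
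    \beta_{i,a}\beta_{j,b}\,h\bigl(\cU_N(-N(a+b))\bigr).
\]
After division, this bound tends to the right-hand side of
\eqref{eq:quadratic}.

It remains to show that $\eta=o(N^n)$ in characteristic two. By
\eqref{eq:right},
\[
    h^m(V^{(2)}\otimes\cU_N)\leq\sum_{i\leq p}\sum_a
    \beta_{i,a}\,h^{m-p+i}\bigl(\cU_N(-2Na)\bigr).
\]
If $m>p$, then $m-p+i>\iota(2a)$ in every term, so the sum is $o(N^n)$.
Similarly, \eqref{eq:left} gives
\[
    h^m(V^{(2)}\otimes\cU_N)\leq\sum_{j>p}\sum_b
    \beta_{j,b}\,h^{m+j-p-1}\bigl(\cU_N(-2Nb)\bigr).
\]
If $m<p$, then $m+j-p-1<\iota(2b)$ in every term, and the sum is again
$o(N^n)$.
\end{proof}

\section{Pure resolutions and the Eagon--Northcott bound}\label{sec:pure}

Suppose now that $F$ has the degrees \eqref{eq:degrees}. Put
$s=\rho+p+1$. After division by $\tau$, the degrees are $0,\ldots,p$
and $s,\ldots,s+q$. The mixed degrees $a+b$ therefore take only the
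$n+1$ values $s,\ldots,s+n$. A polynomial of degree $n$ can vanish at
all but one of them, which leaves a single term on the right of
\eqref{eq:quadratic}.

The series $\sum_i(-1)^i\beta_it^{d_i}$ vanishes to order $c$ at $t=1$,
because its product with the Hilbert series of $R$ is a polynomial.
These are the Herzog--K\"uhl equations \cite{HK}. They show that for
some $m>0$,
\begin{equation}\label{eq:HK}
    \beta_i=m\prod_{l\neq i}\frac{\tau}{|d_i-d_l|},\qquad
    e(M)=\frac{m\tau^c}{c!}\,e(R).
\end{equation}
Explicitly, for $i\leq p$ we have
\begin{equation}\label{eq:betti}
    \beta_i=\frac{m}{i!\,(p-i)!\prod_{j=0}^q(s+j-i)},\qquad
    \beta_{p+1}=\frac{m}{q!\prod_{l=0}^p(s-l)}.
\end{equation}
Our task is to bound $m$ from below. The answer will be
\[
    \Pi=\prod_{j=-p}^{q}(s+j)=(\rho+1)(\rho+2)\cdots(\rho+c).
\]

\begin{lemma}\label{lem:identity}
As rational functions of $s$,
\[
    \sum_{i=0}^p(-1)^i\binom pi
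    \frac{\prod_{k=1}^n(s+k-2i)}{\prod_{j=0}^q(s+j-i)}
    =\frac{n!}{q!\,s}.
\]
\end{lemma}

\begin{proof}
The factor $s+j-i$ of the denominator equals the factor of the
numerator with $k=i+j$, unless $i=j=0$. Hence the left-hand side has
only one finite pole. It is a simple pole at $s=0$ with residue
$n!/q!$.

At $s=\infty$, the $i$th fraction has an expansion
$\sum_{l\geq0}g_l(i)s^{p-1-l}$, where $g_l$ is a polynomial of degree
at most $l$. The alternating sum kills polynomials in $i$ of degree
less than $p$. Thus the left-hand side vanishes at infinity, and it
equals its polar part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first bound $m$, and then read off the assertions.

\setcounter{proofstep}{0}
\proofstep{The inequality $m\geq\Pi$}
Take $z_k=\tau(s+k)$ for $1\leq k\leq n$. Condition \eqref{eq:char2}
holds. Indeed, for $i\leq p$ the inequality $s+k<2i$ forces $k<i$,
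because $s>p$. For $0\leq j\leq q$, the inequality $s+k<2(s+j)$ holds
for every $k\leq p+j$, and so $\iota(2d_{p+1+j})\geq p+j$. Hence
Theorem~\ref{thm:quadratic} applies in every characteristic.

By \eqref{eq:betti} and Lemma~\ref{lem:identity}, the left-hand side of
\eqref{eq:quadratic} equals $\tau^n\binom npm/s$. On the right, the
only nonzero term comes from $F_0$ and $F_{p+1}$. It equals
\[
    \tau^nn!\,\beta_0\beta_{p+1}=\tau^n\binom np\frac{m^2}{s\,\Pi}.
\]
Comparing the two gives $m\geq\Pi$.

\proofstep{Betti numbers and multiplicity}
For $m=\Pi$ and $i\leq p$, formula \eqref{eq:betti} simplifies to
$\binom{\rho+c}{i}\binom{\rho+p-i}{p-i}$. Reversing the table exchanges
$p$ and $q$ and preserves $m$ and $\rho$. This gives both families of
bounds on the Betti numbers. The bound on $e(M)$ follows from
\eqref{eq:HK}.

\proofstep{Ranks of syzygies}
By the same symmetry we may assume that $i\leq p+1$. Write
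$[y_0,\ldots,y_k]g$ for a divided difference. By \eqref{eq:HK},
\[
    r_i=\sum_{k<i}(-1)^{i-1-k}\beta_k=m\,[0,\ldots,i-1](g_1g_2),
\]
where
\[
    g_1(x)=\prod_{j=0}^q\frac1{s+j-x},\qquad
    g_2(x)=\prod_{l=i}^p\frac1{l-x}.
\]
Taking forward differences of $g_1$ gives
\[
    [0,\ldots,k]g_1=\binom{q+k}{k}\prod_{j=-k}^q\frac1{s+j}.
\]
The Leibniz rule for divided differences now yields
\[
    r_i=\frac m\Pi\sum_{k=0}^{i-1}\binom{q+k}{k}
    (\rho+1)\cdots(\rho+p-k)\cdot[k,\ldots,i-1]g_2.
\]
The divided differences of $g_2$ do not depend on $\rho$. They are
nonnegative, since all derivatives of $g_2$ are nonnegative on
$(-\infty,i)$. The sum is therefore a nondecreasing function of
$\rho\geq0$. For $\rho=0$ and $m=\Pi=c!$, the table is that of the
Koszul complex, so the sum equals $\binom{n}{i-1}$. This proves
\eqref{eq:BEH}. For $i=p+1$ we have $g_2=1$, and the formula reads
\begin{equation}\label{eq:rank-step}
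    r_{p+1}=\frac m\Pi\binom np.
\end{equation}

\proofstep{Sharpness}
Let $\rho$ be an integer and put $g=\rho+1$. Over $k[x_0,\ldots,x_n]$,
consider the $g\times(g+n)$ band matrix whose rows are the successive
shifts of $(x_0^\tau,\ldots,x_n^\tau)$. Its maximal minors generate an
ideal of grade $c$. By \cite[Theorem~A2.10]{Eis}, the associated
complex $\mathcal C^p$ of the Eagon--Northcott family resolves a module
of finite length. It has the degrees \eqref{eq:degrees}, and
$\beta_0=\binom{\rho+p}{p}$. Hence $m=\Pi$ for this module.
\end{proof}

\begin{example}
The Betti numbers of a pure resolution with degrees $(0,1,2,5,6,7)$
are a multiple of $(2,7,7,7,7,2)$. The table $(4,14,14,14,14,4)$ has
total rank $64$ and syzygy ranks $(4,10,4,10,4)$. It satisfies the
total rank inequality, the syzygy theorem, and the inequalities
$\beta_i\geq\binom5i$. Theorem~\ref{thm:A} excludes it over every
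standard graded algebra. The next multiple, $(6,21,21,21,21,6)$, is
realized by $\mathcal C^2$ for a $3\times7$ matrix.
\end{example}

The number of excluded multiples can be exponential in the codimension.

\begin{corollary}\label{cor:holes}
Suppose that $\tau=1$ and that $\rho+1$ is a multiple of $n!$. The
first $\binom np-1$ integral points on the ray of pure tables with
degrees \eqref{eq:degrees} are not Betti tables of Cohen--Macaulay
modules. The next integral point is such a table.
\end{corollary}

\begin{proof}
Every integral point has an integral value of $r_{p+1}$. By
\eqref{eq:rank-step} and Theorem~\ref{thm:A}, it is enough to show that
the table with $m=\Pi$ is divisible by $\binom np$. By symmetry we
consider only $i\leq p$. For $i<p$ we have
\[
    \binom{\rho+p-i}{p-i}=\frac{\rho+1}{p-i}\binom{\rho+p-i}{p-i-1}.
\]
This is a multiple of $n!/p!$, and hence of $\binom np$. For $i=p$ we
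have
\[
    p!\binom{\rho+c}{p}\equiv p!\binom np\pmod{\rho+1},
\]
and $p!\binom np$ divides $\rho+1$.
\end{proof}

\section{Resolutions with two bands}\label{sec:bands}

Without purity, the mixed degrees can take many more than $n+1$
values, and we cannot make all but one term of \eqref{eq:quadratic}
vanish. We return to Lemma~\ref{lem:square} and show instead that the
square of $E$, twisted by $D$, has nearly all of its cohomology in
degree $p$. Its total cohomology is then close to an Euler
characteristic.

We use two theorems of Eisenbud and Schreyer. The first is
\cite[Theorem~0.2]{ES} for polynomial rings, and was extended to the
rings of Setup~\ref{setup} in \cite{IMW}. The second is
\cite[Theorem~0.5]{ES}.

\begin{itemize}
\item[(BS1)] The Betti table of $M$ is a positive linear combination of
pure tables. The pure table with degrees $d_0<\cdots<d_c$ has entry
$\prod_{l\neq i}|d_i-d_l|^{-1}$ in position $(i,d_i)$.
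\item[(BS2)] The cohomology table of a vector bundle on $\PP^n$ is a
positive linear combination of supernatural tables. The supernatural
table with integer roots $z_1>\cdots>z_n$ has, at twist $t$, the entry
$\frac1{n!}\prod_k|t-z_k|$ in degree $\#\{k\mid z_k>t\}$ and zero in
the other degrees. The coefficients sum to the rank of the bundle.
\end{itemize}

\subsection{Euler characteristics}

Assume the hypotheses of Theorem~\ref{thm:B}. For $1\leq i\leq c$ and a
polynomial $u$ of degree at most $n$, set
\[
    \lambda_i(u)=\sum_{k<i}\sum_a(-1)^{i-1-k}\beta_{k,a}\,u(a/D).
\]
Thus $\lambda_i(1)=r_i$. We write $\lambda=\lambda_{p+1}$ and
$C=\binom np$.

\begin{lemma}\label{lem:measure}
There are a number $m>0$ and positive measures $\nu_1,\ldots,\nu_c$ on
$\{(a,b)\mid0\leq a<b\leq1\}$, each of mass $m$, such that
\[
    \lambda_i\bigl((z-x)^n\bigr)=\binom{n}{i-1}
    \int\frac{(z-a)^{n-i+1}(z-b)^{i-1}}{(b-a)^c}\,d\nu_i.
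\]
The measure $\nu_{p+1}$ is supported where $a\leq\eps$ and
$b\geq1-\eps$.
\end{lemma}

\begin{proof}
By (BS1), it is enough to treat a table with entries
$m\prod_{l\neq k}|y_k-y_l|^{-1}$ in degrees $Dy_k$, where
$0\leq y_0<\cdots<y_c\leq1$. These degrees occur in $F$. Put $v=i-1$
and $w=n-v$. Then
\[
    \lambda_i(u)=m\,[y_0,\ldots,y_v]\frac{u(x)}{\prod_{l>v}(y_l-x)}.
\]
The Hermite--Genocchi formula gives probability measures on
$[y_0,y_v]$ and $[y_{v+1},y_c]$, which we denote by $\alpha$ and
$\alpha'$, such that
\[
    [y_0,\ldots,y_v]g=\int\frac{g^{(v)}(a)}{v!}\,d\alpha(a),\qquad
    \prod_{l>v}\frac1{y_l-x}=\int\frac{d\alpha'(b)}{(b-x)^{w+1}}.
\]
We therefore need the coefficient of $(x-a)^v$ in the Taylor expansion
of $(z-x)^n/(b-x)^{w+1}$ at $a$. Substitute
\[
    z-x=\frac{(z-b)(x-a)+(z-a)(b-x)}{b-a}
\]
and expand. The $k$th term is a multiple of $(x-a)^k(b-x)^{v-1-k}$. For
$k<v$ this is a polynomial of degree $v-1$, and for $k>v$ it vanishes
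to order greater than $v$. Only $k=v$ contributes, and it gives
$\binom nv(z-a)^w(z-b)^v(b-a)^{-c}$. Take
$\nu_i=m\,\alpha\otimes\alpha'$.
\end{proof}

Comparing coefficients of $z^n$ gives
\begin{equation}\label{eq:ranks}
    r_i\geq\binom n{i-1}m\quad\text{for all }i,\qquad
    r=r_{p+1}\leq\frac{Cm}{(1-2\eps)^c}.
\end{equation}
So a lower bound for $r$ bounds every $r_i$.

\begin{lemma}\label{lem:euler}
One has
\[
    \bigl|\lambda\bigl((1-2x)^n\bigr)\bigr|\geq r(1-2\eps)^n,\qquad
    \bigl|(\lambda\otimes\lambda)\bigl((1-x-y)^n\bigr)\bigr|
    \leq r^2\Bigl(\frac1C+\eps\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\mu=C(b-a)^{-c}\nu_{p+1}$, a measure of mass $r$. Taking $z=1/2$
in Lemma~\ref{lem:measure} gives
$\lambda((1-2x)^n)=\int(1-2a)^q(1-2b)^p\,d\mu$. The integrand has
constant sign, and the first inequality follows.

For a point $(a,b)$, let $\xi=(\xi_1,\ldots,\xi_n)$ consist of $q$
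copies of $a$ and $p$ copies of $b$. For all $w_1,\ldots,w_n$ we have
\[
    \lambda\Bigl(\prod_k(w_k-x)\Bigr)
    =\int\frac1{n!}\sum_{\sigma\in\mathfrak S_n}
    \prod_k(w_{\sigma(k)}-\xi_k)\,d\mu,
\]
since both sides are symmetric and multiaffine in the $w_k$ and agree
when the $w_k$ are equal. Applying this in $y$ and then in $x$ gives
\[
    (\lambda\otimes\lambda)\bigl((1-x-y)^n\bigr)
    =\iint\frac1{n!}\sum_{\sigma}
    \prod_k(1-\xi'_{\sigma(k)}-\xi_k)\,d\mu\,d\mu.
\]
Every factor has absolute value at most one. The proportion of
permutations that match the copies of $b$ with the copies of $b'$ is
$1/C$. Every other permutation produces a factor $1-a-b'$, of absolute
value at most $\eps$.
\end{proof}

\subsection{Cohomology away from the long step}

\begin{lemma}\label{lem:off}
Let $\cG=E^{(N)}\otimes E^{(N)}$. As $N\to\infty$,
\[
    \sum_{j\neq p}h^j(\cG(ND))\leq
    \frac{\delta(ND)^n}{n!}\,r^2\bigl(\eps+O(1/N)\bigr).
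\]
\end{lemma}

\begin{proof}
Since $R$ is Cohen--Macaulay, $\cO_X(t)$ has cohomology only in degree
$n$ when $t<0$. Choose $\kappa$ so that it has cohomology only in
degree zero when $t\geq\kappa$. We obtain four vanishing statements:
\begin{align*}
    h^j(\cG(t))&=0&&\text{for }j>0\text{ and }t\geq2ND+\kappa,\\
    h^j(\cG(t))&=0&&\text{for }j<n\text{ and }t<0,\\
    h^j(\cG(t))&=0&&\text{for }j>p\text{ and }t\geq(1+\eps)ND+\kappa,\\
    h^j(\cG(t))&=0&&\text{for }j<p\text{ and }t<(1-\eps)ND.
\end{align*}
The first uses \eqref{eq:left} on both factors, and the second uses
\eqref{eq:right} on both. For the last two, use one sequence on each
factor. This gives a complex quasi-isomorphic to $\cG$ in cohomological
degrees $-q,\ldots,p$. Its terms are sums of line bundles
$\cO(-N(a+b))$ with $|a+b-D|\leq\eps D$.

Apply (BS2) to the vector bundle $\pi_*\cG$, which has rank
$\delta r^2$. Each supernatural summand satisfies the same vanishing.
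Any $n+1$ consecutive integers include one that is not a root. Hence
the roots of each summand satisfy
\begin{gather*}
    -O(1)\leq z_k\leq2ND+O(1)\quad\text{for all }k,\\
    z_{p+1}\leq(1+\eps)ND+O(1),\qquad z_p\geq(1-\eps)ND-O(1).
\end{gather*}
The constants depend only on $n$ and $\kappa$, and a condition is
omitted if its index lies outside $\{1,\ldots,n\}$.

In particular $|ND-z_k|\leq ND+O(1)$ for all $k$. Suppose that a
summand has cohomology in a degree $j\neq p$ at the twist $ND$. If
$j>p$, then $z_{p+1}>ND$. If $j<p$, then $z_p<ND$. In either case one
factor of $\prod_k|ND-z_k|$ is at most $\eps ND+O(1)$. Summing over the
summands proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:square} to $V=E^{(N)}$ and $\cU=\cO(ND)$. In
characteristic two we have $\eta=0$ for large $N$. Indeed,
\eqref{eq:right} gives a coresolution of $V^{(2)}(ND)$ of length $p$ by
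line bundles of twist at least $(1-2\eps)ND$, so there is no cohomology
above degree $p$. Likewise \eqref{eq:left} gives a resolution of length
$q$ by line bundles of negative twist, so there is none below degree
$n-q=p$. In all characteristics, then,
\[
    \bigl|\chi\bigl(\psi^2V\otimes\cO(ND)\bigr)\bigr|\leq h(\cG(ND))
    \leq|\chi(\cG(ND))|+2\sum_{j\neq p}h^j(\cG(ND)).
\]
Divide by $\delta(ND)^n/n!$ and let $N\to\infty$. Since
$\chi(\cO_X(t))=\delta t^n/n!+O(t^{n-1})$, formula \eqref{eq:adams} and
Lemma~\ref{lem:off} give
\[
    \bigl|\lambda\bigl((1-2x)^n\bigr)\bigr|\leq
    \bigl|(\lambda\otimes\lambda)\bigl((1-x-y)^n\bigr)\bigr|+2\eps r^2.
\]
By Lemma~\ref{lem:euler}, $r(1-2\eps)^n\leq r^2(1/C+3\eps)$. As $r>0$,
we obtain
\[
    r\geq C\,\frac{(1-2\eps)^n}{1+3\eps C}.
\]
Together with \eqref{eq:ranks}, this proves the stated bound for every
$r_i$.

Finally, suppose that $\eps\leq4^{-c}$. The factor multiplying
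$\binom n{i-1}$ is at least $1-4c\eps-3\eps C$. Both $C$ and
$\binom n{i-1}$ are at most $2^{c-2}$, so
\[
    \binom n{i-1}-r_i\leq2^{c-2}\,4^{-c}\bigl(4c+3\cdot2^{c-2}\bigr)
    =\frac c{2^c}+\frac3{16}<1.
\]
The left-hand side is an integer, and \eqref{eq:BEH} follows.
\end{proof}

\end{document}
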